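\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{indentfirst}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{De}{Definition}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Pl}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\co}{\mathrm{co}}
\begin{document}
\title{Minimax Approach to First-Order Mean Field Games with Nonconvex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the first-order mean field game system without assuming that the Hamiltonian is convex in the gradient variable. We prove that a generalized solution exists for every initial distribution. Its players follow characteristics lying in the graph of the value function, and the adjoint variable obeys the usual equation up to a martingale. In the smooth case this is the classical solution. We also decide whether the velocity of the players can be expressed through the generalized gradient of the value function, as it can in the convex case. In dimension one this is always possible. In every higher dimension there is an infinitely smooth Hamiltonian for which no such solution exists, even with a smooth initial density.
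\end{abstract}
{\small \textbf{Keywords:} mean field games, nonconvex Hamilton--Jacobi equations, minimax solution, Filippov solution, vanishing viscosity.

\vspace{6pt}\noindent\textbf{AMS 2020 Subject Classification.} 35Q89, 49N80, 35F21, 49L25, 49N70.}

\section{Introduction}

Mean field games (MFG) go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. They model a large population of identical players by a pair of equations. A Hamilton--Jacobi equation gives the value function of one player, and a kinetic equation transports the distribution of all players. For deterministic dynamics both equations are of first order. The value function is then nonsmooth, and the meaning of the kinetic equation has to be specified.

Averboukh \cite{Av} replaced the kinetic equation with the requirement that the distribution be carried by trajectories viable in the graph of the value function. He proved that such a minimax solution exists when the Hamiltonian comes from a control problem with Lipschitz dynamics and the initial distribution has compact support. Measures on optimal trajectories or controls are also used in \cite{Av2,CC,FS,Lacker}. Existence theorems in the PDE formulation now cover noncoercive Hamiltonians \cite{MMMT} and Hamiltonians of low regularity \cite{CCS}. In all these papers each player solves an optimal control problem, so the Hamiltonian is convex in the gradient variable.

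Nonconvex Hamiltonians arise when each player faces an opponent of his own. Tran \cite{Tran} derived the corresponding first-order system heuristically and proved existence for a version with nondegenerate diffusion. We know of no general existence theorem for the first-order system. The arguments used in the convex case rest on optimality of individual trajectories or on semiconcavity, and neither is available.

In this paper we obtain the following results.
\begin{itemize}
\item For Hamiltonians satisfying the usual Lipschitz conditions, with no convexity, the system has a \emph{strong minimax solution} (Theorem~\ref{th_exist}). The dependence on the measure is only continuous, and the initial distribution is arbitrary.
\item For Hamiltonians of max--min form with merely continuous payoffs, the system has a minimax solution (Theorem~\ref{th_cont}). The existence theorem of \cite{Av} is a special case.
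\item One would like to have more, namely the kinetic equation in the sense of Filippov, with the generalized gradient of the value function in place of its gradient. Such a solution always exists in dimension one (Theorem~\ref{th_one}). In each dimension $n\geq2$ it can fail to exist for infinitely smooth data (Theorem~\ref{th_no}).
\end{itemize}
Uniqueness and games with finitely many players are not considered here.

The key idea is to keep the gradient of the value function, evaluated along a trajectory, as a separate unknown in the vanishing viscosity limit. Up to a Lipschitz term it is a bounded martingale. This gives strong compactness, so the nonlinear characteristic equations survive in the limit. The underlying estimate is the probabilistic form of Evans' nonlinear adjoint method \cite{Evans}, and our martingale is a pathwise counterpart of the dissipation measure of Cagnetti, Gomes and Tran \cite{CGT}. Compactness of martingales for convergence in measure goes back to Meyer and Zheng \cite{MZ}. For second-order games with nonsmooth convex Hamiltonians the kinetic equation was written as an inclusion in \cite{OS}. The counterexample uses a double convolution of the kind introduced in \cite{LL2}.

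Section~\ref{sec_set} states the problem. The notions of solution are defined in Section~\ref{sec_def} and compared in Section~\ref{sec_prop}. Section~\ref{sec_noise} deals with an auxiliary game with small noise, which is used in Section~\ref{sec_exist} to prove the existence theorems. Section~\ref{sec_one} treats dimension one, and Section~\ref{sec_no} contains the counterexample.

\section{Setting the Problem}\label{sec_set}
\subsection{Mean Field Game System}
The system under consideration is
\begin{align}
&\frac{\partial V}{\partial t}+H(t,x,\mu[t],\nabla V)=0,\qquad V(T,x)=\sigma(x,\mu[T]),\label{HJ}\\
&\frac{\partial\mu}{\partial t}+\mathrm{div}\bigl(\mu\,\nabla_pH(t,x,\mu[t],\nabla V)\bigr)=0,\qquad \mu[0]=m_0.\label{KE}
\end{align}
Here $t\in[0,T]$, $x\in\R^n$, $p$ is the last argument of $H$, and $\mu[t]$ is a probability measure on $\R^n$. The initial distribution $m_0$ may have atoms and need not have finite moments.

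A solution of (\ref{HJ}) always means a continuous viscosity solution. Thus $\varphi_t+H(t,x,\mu[t],\nabla\varphi)\geq0$ at local maxima of $V-\varphi$ for smooth $\varphi$, and the opposite inequality holds at local minima.

\subsection{Notions and Assumptions}
The set $\mathcal P(\R^n)$ of Borel probability measures carries the weak topology, metrized by the bounded Lipschitz distance. Put $\mathcal M=C([0,T],\mathcal P(\R^n))$ with the uniform distance. If the laws of random continuous paths converge weakly, then their flows of marginals converge in $\mathcal M$. Denote by $\mathcal V$ the set of locally Lipschitz functions on $[0,T]\times\R^n$ whose gradient in $x$ is bounded.

Our main assumptions are the following.
\begin{itemize}
\item[(A1)] $H$ and $\sigma$ are continuous.
\item[(A2)] There is a constant $L$ such that
$$|H(t,x,m,p)-H(t,y,m,p)|\leq L(1+|p|)|x-y|,$$
$$|\sigma(x,m)-\sigma(y,m)|\leq L|x-y|.$$
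\item[(A3)] For each $r$ there is a constant $c_r$ such that, for $|p|,|q|\leq r$,
$$|H(t,x,m,p)-H(t,x,m,q)|\leq c_r(1+|x|)|p-q|.$$
\end{itemize}
To include payoffs that are only continuous, we also use a second assumption.
\begin{itemize}
\item[(B)] The function $\sigma$ is continuous, and
$$H(t,x,m,p)=\max_{u\in U}\min_{v\in Q}\,[\langle p,f(t,x,m,u,v)\rangle-g(t,x,m,u,v)].$$
Here $U,Q$ are compact metric spaces, $f,g$ are continuous, $f$ is $L$-Lipschitz in $x$, and $|f|\leq L(1+|x|)$.
\end{itemize}
Under (B), or under (A1)--(A3) with $c_r$ independent of $r$, equation (\ref{HJ}) obeys the comparison principle. In these cases viscosity solutions coincide with Subbotin's minimax solutions \cite{BCD,Sub}.

Let $\Phi(a,y)$ be continuous and locally Lipschitz in $y\in\R^d$, locally uniformly in the parameter $a$. Denote by $\partial_y\Phi(a,y)$ the convex hull of all limits of gradients $\nabla_y\Phi(a_k,y_k)$ with $(a_k,y_k)\to(a,y)$. This is a version with parameters of Clarke's generalized gradient \cite{Clarke}. It is nonempty, compact, convex and upper semicontinuous in $(a,y)$. It reduces to the gradient if the latter is jointly continuous, and to the usual subdifferential if $\Phi$ is convex in $y$. In this sense we use $\partial_{(x,p)}H$, $\partial_pH$, $\partial_x\sigma$ and $\partial_xV$, all remaining variables being parameters. Note that the $p$-projection of $\partial_{(x,p)}H$ lies in $\partial_pH$.

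We shall use the following form of Mazur's lemma. If $w_k\to w$ weakly in $L^2(0,T)$, the sets $K(t)$ are closed and convex, and $\mathrm{dist}(w_k(t),K(t))\to0$ a.e., then $w(t)\in K(t)$ a.e.

\section{Minimax Solution}\label{sec_def}
Under (B) put
$$E(t,x,m)=\co\{(f(t,x,m,u,v),g(t,x,m,u,v)):u\in U,\ v\in Q\}.$$
Let $\mathcal S[V,\mu]$ be the set of absolutely continuous pairs $(x(\cdot),z(\cdot))$ such that $(\dot x,\dot z)\in E(t,x(t),\mu[t])$ a.e.\ and $z(t)=V(t,x(t))$.

\begin{De}\label{def_mm}
Assume (B). A pair $(V,\mu)$ with $\mu\in\mathcal M$ and $\mu[0]=m_0$ is a \emph{minimax solution} of (\ref{HJ}), (\ref{KE}) if $V$ solves (\ref{HJ}) and there is a probability measure on $\mathcal S[V,\mu]$ under which $x(t)$ has the law $\mu[t]$ for all $t$.
\end{De}

When $Q$ is a single point, this is the definition of \cite{Av}. In general it allows the two opponents to make errors that cancel. For example, $U=Q=[-1,1]$, $f=u+v$ and $g=(u^2-v^2)/2$ give $H\equiv0$. For $\sigma=0$ every motion with $|\dot x|\leq2$ is then allowed, although (\ref{KE}) prescribes rest. The next definition removes this defect and involves only $H$ and $\sigma$.

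\begin{De}\label{def_strong}
Assume (A1)--(A3). A pair $(V,\mu)\in\mathcal V\times\mathcal M$ with $\mu[0]=m_0$ is a \emph{strong minimax solution} if $V$ solves (\ref{HJ}) and the following holds. On a probability space with a filtration $(\mathcal F_t)$ there are adapted processes $X,A$ with absolutely continuous paths, a bounded progressively measurable process $P$ and a random vector $\Pi$ such that
\begin{enumerate}
\item $X_t$ has the law $\mu[t]$ for all $t$;
\item almost surely, for a.e.\ $t$,
\begin{align}
(\dot A_t,\dot X_t)&\in\partial_{(x,p)}H(t,X_t,\mu[t],P_t),\label{char}\\
\frac{d}{dt}V(t,X_t)&=\langle P_t,\dot X_t\rangle-H(t,X_t,\mu[t],P_t);\label{viab}
\end{align}
\item $\Pi\in\partial_x\sigma(X_T,\mu[T])$ almost surely, and for a.e.\ $t$
\begin{equation}\label{adj}
P_t=\E[\Pi+A_T-A_t\mid\mathcal F_t].
\end{equation}
\end{enumerate}
\end{De}

For smooth data these conditions read $\dot X=\nabla_pH$, $dP=-\nabla_xH\,dt+dM$ and $P_T=\nabla_x\sigma$, where $M$ is a martingale. Equality (\ref{viab}) says that the characteristic stays in the graph of $V$.

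The third notion is the direct nonsmooth reading of (\ref{KE}). Put
$$F(t,x)=\co\bigcup_{q\in\partial_xV(t,x)}\partial_pH(t,x,\mu[t],q).$$

\begin{De}\label{def_fil}
Assume (A1)--(A3). A pair $(V,\mu)\in\mathcal V\times\mathcal M$ with $\mu[0]=m_0$ is a \emph{Filippov solution} if $V$ solves (\ref{HJ}) and $\partial_t\mu+\mathrm{div}(b\mu)=0$ in distributions for a Borel field $b$ such that $b(t,x)\in F(t,x)$ for $\mu[t](dx)dt$-a.e.\ $(t,x)$.
\end{De}

In particular, every solution in the usual sense, where $\nabla V$ exists $\mu$-a.e.\ and (\ref{KE}) holds in distributions, is a Filippov solution.

Suppose that a random absolutely continuous path $X$ has the marginals $\mu[t]$ and that, almost surely,
\begin{equation}\label{fil}
\dot X_t\in F(t,X_t)\quad\mbox{for a.e. }t.
\end{equation}
The sets $F(t,x)$ are convex and compact. Hence $b(t,x)=\E[\dot X_t\mid X_t=x]$ has the properties required in Definition~\ref{def_fil}. Conversely, if $F$ is bounded, then every Filippov solution is represented by such a path. This is the superposition principle \cite[Theorem 8.2.1]{AGS}.

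\section{Properties of Minimax Solution}\label{sec_prop}
\begin{Pl}\label{pl_mm}
Assume (A1)--(A3) and (B). Then a strong minimax solution is a minimax solution.
\end{Pl}
\begin{proof}
By (\ref{char}) and (\ref{viab}) it suffices to prove that
\begin{equation}\label{inE}
(\xi,\langle p,\xi\rangle-H(t,x,m,p))\in E(t,x,m)\quad\mbox{for all }\xi\in\partial_pH(t,x,m,p).
\end{equation}
First let $\xi=\nabla_pH$ exist. For $r>0$ put $\mathbf H(p,r)=rH(p/r)=\max_u\min_v[\langle p,f\rangle-rg]$. Its gradient at $(p,1)$ is $(\xi,H-\langle p,\xi\rangle)$. Moreover,
$$\mathbf H(p+p',1+r')-\mathbf H(p,1)\leq\max_{u,v}[\langle p',f\rangle-r'g].$$
Hence $\langle p',\xi\rangle-r'(\langle p,\xi\rangle-H)\leq\max_{u,v}[\langle p',f\rangle-r'g]$ for all $(p',r')$. The separation theorem gives (\ref{inE}). The inclusion passes to limits and convex combinations, since $E$ is continuous and has convex compact values.
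\end{proof}

\begin{Pl}\label{pl_class}
In addition to (A1)--(A3), let $\nabla_x\sigma$ and $\nabla_{(x,p)}H$ be continuous. Let the latter be locally Lipschitz in $(x,p)$, locally uniformly in $(t,m)$. Suppose that $V\in\mathcal V\cap C^2$ solves (\ref{HJ}) for some $\mu\in\mathcal M$. Then $(V,\mu)$ is a strong minimax solution if and only if $\mu$ solves (\ref{KE}) in distributions.
\end{Pl}
\begin{proof}
Let $(V,\mu)$ be a strong minimax solution. Put $G_t=\nabla V(t,X_t)$, so that $G_T=\Pi$. Differentiating (\ref{HJ}) in $x$ and omitting the arguments $t,X_t,\mu[t]$, we get
$$\dot A+\dot G=\nabla_xH(P)-\nabla_xH(G)+\nabla^2V\,\bigl(\nabla_pH(P)-\nabla_pH(G)\bigr).$$
By (\ref{adj}), $P_t-G_t=\E[\int_t^T(\dot A+\dot G)ds\mid\mathcal F_t]$. On the event $\Gamma=\{|X_0|\leq r\}\in\mathcal F_0$ the paths of $X$ are uniformly bounded, by (A3). Hence $e(t)=\E[\mathbf 1_\Gamma|P_t-G_t|]$ satisfies $e(t)\leq C\int_t^Te(s)ds$ a.e., and so $e=0$ a.e. Since $r$ is arbitrary, $P=G$. Thus $\dot X=\nabla_pH(t,X,\mu[t],\nabla V(t,X))$, which gives (\ref{KE}).

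Conversely, the vector field in (\ref{KE}) is locally Lipschitz in $x$ and has linear growth. Therefore a solution $\mu$ of (\ref{KE}) is the image of $m_0$ under its flow. Let $X$ be this flow with $X_0$ distributed as $m_0$. Take $P_t=\nabla V(t,X_t)$, $A_t=P_0-P_t$ and $\Pi=P_T$.
\end{proof}

\begin{Pl}\label{pl_conv}
Assume (A1)--(A3). If $H$ is convex in $p$, or concave in $p$, then a strong minimax solution is a Filippov solution.
\end{Pl}
\begin{proof}
Let $H$ be convex; the concave case is symmetric. Fix a path and a time $t\in(0,T)$ at which (\ref{char}) and (\ref{viab}) hold. Put $\Phi(q)=\langle q,\dot X_t\rangle-H(t,X_t,\mu[t],q)$. Then $\frac{d}{dt}V(t,X_t)=\Phi(P_t)=\max\Phi$.

By Clarke's chain rule this derivative is also a convex combination of numbers $a_i+\langle q_i,\dot X_t\rangle$, where $(a_i,q_i)$ are limits of space-time gradients of $V$. Equation (\ref{HJ}) holds at points of differentiability, so these numbers equal $\Phi(q_i)$. Hence some $q_i\in\partial_xV(t,X_t)$ maximizes $\Phi$. This means that $\dot X_t\in\partial_pH(t,X_t,\mu[t],q_i)$, and (\ref{fil}) follows.
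\end{proof}

\section{Games with Small Noise}\label{sec_noise}
In this section (A1)--(A3) are in force. Put $R=(L+2)e^{LT}$ and $c=c_{R+2}$. Let $\pi_r$ be the projection onto the closed ball of radius $r$ centered at the origin. Define $H_k$ as the convolution in $(x,p)$ of $H(t,\pi_kx,m,\pi_{R+2}p)$ with a smooth probability density supported in the ball of radius $1/k$. Define $\sigma_k$ from $\sigma(\pi_kx,m)$ in the same way. Then
\begin{equation}\label{bounds}
|\nabla_xH_k|\leq L(2+|p|),\qquad|\nabla_pH_k|\leq c\min\{1+k,2+|x|\},\qquad|\nabla_x\sigma_k|\leq L.
\end{equation}
Let $B$ be a Brownian motion independent of a random vector $X_0$ with the law $m_0$.

\begin{Lm}\label{lm_visc}
For each $k$ there exist $\mu_k\in\mathcal M$, a classical solution $V_k$ of
\begin{equation}\label{vHJ}
\frac{\partial V_k}{\partial t}+\frac1k\Delta V_k+H_k(t,x,\mu_k[t],\nabla V_k)=0,\qquad V_k(T,x)=\sigma_k(x,\mu_k[T]),
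\end{equation}
and a solution $X^k$ of
\begin{equation}\label{SDE}
dX^k_t=\nabla_pH_k(t,X^k_t,\mu_k[t],\nabla V_k(t,X_t^k))\,dt+\sqrt{2/k}\,dB_t,\qquad X^k_0=X_0,
\end{equation}
such that $X^k_t$ has the law $\mu_k[t]$ for all $t$. All derivatives of $V_k$ in $x$ are bounded and continuous, and $|\nabla V_k|\leq R$.
\end{Lm}
\begin{proof}
Fix $k$ and put an arbitrary $\mu\in\mathcal M$ in place of $\mu_k$. The data of (\ref{vHJ}) and all their derivatives in $(x,p)$ are bounded and continuous. In the uniform norm they depend continuously on $\mu$. We use Duhamel's formula and the estimate $\|\nabla e^{s\Delta}\phi\|_\infty\leq Cs^{-1/2}\|\phi\|_\infty$. The contraction principle then gives a unique solution $V^\mu$ with bounded continuous $x$-derivatives of all orders. It also shows that $\nabla V^\mu$ depends continuously on $\mu$ in the uniform norm. Thus the drift in (\ref{SDE}) is Lipschitz in $x$, and the law of the solution depends continuously on $\mu$.

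The drift is bounded by $c(1+k)$. Hence the laws obtained for all $\mu$ form a tight set, and its closed convex hull $\mathcal K$ is compact. To an element of $\mathcal K$ assign its flow of marginals $\mu$, and then the law of the corresponding solution of (\ref{SDE}). This map of $\mathcal K$ into itself is continuous. The Schauder--Tychonoff theorem gives a fixed point.

Differentiate (\ref{vHJ}) in $x$ and apply It\^o's formula. For a solution of (\ref{SDE}) started from any position,
\begin{equation}\label{ito}
d\nabla V_k(t,X^k_t)=-\nabla_xH_k\,dt+\sqrt{2/k}\,\nabla^2V_k\,dB_t.
\end{equation}
Taking expectations and using (\ref{bounds}), we see that $w(t)=2+\|\nabla V_k(t,\cdot)\|_\infty$ satisfies $w(t)\leq L+2+L\int_t^Tw(s)ds$. Hence $w\leq R$.
\end{proof}

Put $P^k_t=\nabla V_k(t,X^k_t)$ and $\Pi^k=P^k_T$. With $H_k$ and its derivatives evaluated at $(s,X^k_s,\mu_k[s],P^k_s)$, define
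$$A^k_t=\int_0^t\nabla_xH_k\,ds,\qquad Y^k_t=X^k_0+\int_0^t\nabla_pH_k\,ds,$$
$$D^k_t=V_k(t,X^k_t)-V_k(0,X^k_0)-\int_0^t\bigl(\langle P^k_s,\dot Y^k_s\rangle-H_k\bigr)ds.$$
All these objects are continuous functions of the path $X^k$. Below $C$ denotes constants independent of $k$.

\begin{Lm}\label{lm_tight}
\begin{enumerate}
\item The process $M^k=P^k+A^k$ is a martingale, and $|M^k|+|\dot A^k|\leq C$.
\item $\E\sup_t(|X^k_t-Y^k_t|^2+|D^k_t|^2)\leq C/k$.
\item The laws of $(X^k,A^k,P^k,\Pi^k)$ are tight in $C([0,T],\R^{2n})\times L^2([0,T],\R^n)\times\R^n$, where $L^2$ has the norm topology.
\end{enumerate}
\end{Lm}
\begin{proof}
The first statement follows from (\ref{ito}) and (\ref{bounds}). We have $X^k-Y^k=\sqrt{2/k}\,B$. By It\^o's formula, $D^k_t=\sqrt{2/k}\int_0^t\langle P^k_s,dB_s\rangle$. Doob's inequality gives the second statement.

Tightness of $A^k$ and $\Pi^k$ is clear. Tightness of $X^k$ follows from the bound $|\dot Y^k|\leq c(2+|Y^k|+\sqrt2\,|B|)$ and Gronwall's inequality. Finally, put $e(t)=\E|M^k_t|^2$. Orthogonality of increments gives
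$$\E\int_0^{T-h}|M^k_{t+h}-M^k_t|^2dt=\int_0^{T-h}(e(t+h)-e(t))\,dt\leq Ch.$$
Consequently $\E\iint|M^k_t-M^k_s|^2|t-s|^{-3/2}\,ds\,dt\leq C$. Thus $M^k$, and hence $P^k$, is bounded in mean square in the Sobolev space $H^{1/4}(0,T)$. This space is compactly embedded in $L^2(0,T)$.
\end{proof}

\section{Existence of the Solution of MFG System}\label{sec_exist}
\begin{Th}\label{th_exist}
Assume (A1)--(A3). For every $m_0\in\mathcal P(\R^n)$, system (\ref{HJ}), (\ref{KE}) has a strong minimax solution.
\end{Th}
\begin{proof}
We pass to subsequences without changing the notation. By Lemma~\ref{lm_tight} and Skorokhod's representation theorem, we may assume that on some probability space
$$(X^k,A^k,P^k,\Pi^k)\to(X,A,P,\Pi)\quad\mbox{almost surely}$$
in the topology of Lemma~\ref{lm_tight}. We may also assume that $X^k-Y^k\to0$ and $D^k\to0$ uniformly, almost surely. Let $\mu[t]$ be the law of $X_t$. Then $\mu_k\to\mu$ in $\mathcal M$, $\mu[0]=m_0$ and $|P|\leq R$.

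First we construct $V$. All measures $\mu_k[t]$ lie in one compact set. Hence $|H_k(t,x,\mu_k[t],p)|\leq C(1+|x|)$ for $|p|\leq R$, and
$$H_k(t,x,\mu_k[t],p)\to H(t,x,\mu[t],p)$$
locally uniformly for $|p|\leq R$. Likewise $\sigma_k(\cdot,\mu_k[T])\to\sigma(\cdot,\mu[T])$ locally uniformly. Duhamel's formula for (\ref{vHJ}) and the bound $|\nabla V_k|\leq R$ give
$$|V_k(t,x)-V_k(s,x)|\leq C\sqrt{|t-s|/k}+C(1+|x|)|t-s|.$$
By the Arzel\`a--Ascoli theorem, $V_k\to V$ locally uniformly along a subsequence, and $V\in\mathcal V$. By the stability of viscosity solutions, $V$ solves (\ref{HJ}).

Now fix a sample point at which the above convergences hold. The derivatives $(\dot A^k,\dot Y^k)$ are bounded. Hence $A$ and $X$ are Lipschitz, and these derivatives converge weakly in $L^2$ to $(\dot A,\dot X)$. Take a subsequence along which $P^k_t\to P_t$ a.e. For large $k$ the vector $(\dot A^k_t,\dot Y^k_t)$ is an average of gradients of $H(t,\cdot,\mu_k[t],\cdot)$ over the ball of radius $1/k$ around $(X^k_t,P^k_t)$. Therefore its distance from $\partial_{(x,p)}H(t,X_t,\mu[t],P_t)$ tends to zero for a.e.\ $t$. Mazur's lemma gives (\ref{char}). In the same way $\Pi\in\partial_x\sigma(X_T,\mu[T])$.

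Since $P^k$ converges strongly and $\dot Y^k$ converges weakly, we can pass to the limit in the definition of $D^k_t$. This gives (\ref{viab}).

It remains to prove (\ref{adj}). Let $\mathcal F_t$ be generated by the restriction of the path $(X,A,\int_0^\cdot P\,ds)$ to $[0,t]$. Choose the version $P_t=\lim_{j\to\infty}j\int_{t-1/j}^tP_s\,ds$, equal to zero where the limit does not exist. It is progressively measurable. If $\varphi$ is a bounded continuous function of the above restriction and $0<h\leq T-t$, then
$$\E\left[\varphi\cdot\left(\frac1h\int_t^{t+h}(P_s+A_s)\,ds-\Pi-A_T\right)\right]=0.$$
Indeed, this holds for each $k$ because $M^k$ is a martingale, and it passes to the limit by bounded convergence. For a.e.\ $t$, the average over $[t,t+h]$ tends almost surely to $P_t+A_t$ as $h\to0$. This proves (\ref{adj}).
\end{proof}

\begin{Th}\label{th_cont}
Assume (B). For every $m_0\in\mathcal P(\R^n)$, system (\ref{HJ}), (\ref{KE}) has a minimax solution.
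\end{Th}
\begin{proof}
Truncate $g$ and $\sigma$ at the levels $\pm k$ and mollify them in $x$. The resulting functions $g^k,\sigma^k$ are continuous and Lipschitz in $x$. They converge to $g,\sigma$ uniformly on compact sets. The data $f,g^k,\sigma^k$ satisfy (A1)--(A3). By Theorem~\ref{th_exist} and Proposition~\ref{pl_mm} there are minimax solutions $(V^k,\mu^k)$, represented by random paths $(x^k,z^k)$.

We have $|\dot x^k|\leq L(1+|x^k|)$, and $x^k(0)$ has the law $m_0$. So we may assume that $x^k\to x$ uniformly, almost surely. Then $\mu^k\to\mu$ in $\mathcal M$, where $\mu[t]$ is the law of $x(t)$.

By \cite{ES} (see also \cite[Chapter VIII]{BCD}), $V^k$ is the lower value of a differential game:
$$V^k(t_*,x_*)=\inf_\beta\sup_{u(\cdot)}\left[\sigma^k(y(T),\mu^k[T])-\int_{t_*}^Tg^k(t,y,\mu^k[t],u,\beta[u])\,dt\right].$$
Here $\beta$ ranges over nonanticipative strategies, $\dot y=f(t,y,\mu^k[t],u,\beta[u])$ and $y(t_*)=x_*$. By Gronwall's inequality the payoffs converge uniformly in the controls and locally uniformly in $(t_*,x_*)$. Hence $V^k$ converges locally uniformly to a function $V$. By stability, $V$ solves (\ref{HJ}).

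Consequently $z^k=V^k(\cdot,x^k)\to z=V(\cdot,x)$ uniformly. At each sample point the derivatives $(\dot x^k,\dot z^k)$ are bounded, and their distance from $E(t,x(t),\mu[t])$ tends to zero. By Mazur's lemma, $(x,z)\in\mathcal S[V,\mu]$.
\end{proof}

Theorem~\ref{th_cont} contains \cite[Theorem 2]{Av}. There $Q$ is a point, $m_0$ is supported in a ball $\{|x|\leq\rho_0\}$, and $f$ is Lipschitz in $m$ for the Kantorovich--Rubinstein distance. Thus $|f|\leq K(1+|x|+\int|y|\,m(dy))$ for some $K$. Let $\dot\rho=K(1+2\rho)$, $\rho(0)=\rho_0$. In the data, replace $m$ at time $t$ by its image under $\pi_{\rho(t)}$. The new data satisfy (B). Trajectories issuing from the support of $m_0$ obey $|x(t)|\leq\rho(t)$, so the replacement does not affect the solution obtained.

\section{Filippov Solution in Dimension One}\label{sec_one}
\begin{Th}\label{th_one}
Assume (A1)--(A3), and let $n=1$. Then the strong minimax solution constructed in Theorem~\ref{th_exist} is a Filippov solution.
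\end{Th}

We keep the notation of the proof of Theorem~\ref{th_exist}. Put $Z_t=V(t,X_t)$. The proof of the theorem is based on two lemmas.

\begin{Lm}\label{lm_cross}
Let $q<q'$. Almost surely there is a subsequence with the following property. Almost every $t$ with $P_t>q'$ has a neighborhood on which $P^k>q$ for all large $k$ in this subsequence.
\end{Lm}
\begin{proof}
Put $\tau_0=0$. For odd $j$, let $\tau_j$ be the first time $t\geq\tau_{j-1}$ at which $P^k_t\geq q'$. For even $j\geq2$, let it be the first such time at which $P^k_t\leq q$. If there is no such time, put $\tau_j=T$. Let $N_k$ be the number of $j\geq1$ with $\tau_j<T$. By Lemma~\ref{lm_tight} and optional stopping,
$$(q'-q)^2\,\E(N_k-1)\leq\E\sum_j|P^k_{\tau_{j+1}}-P^k_{\tau_j}|^2\leq2\,\E|M^k_T|^2+2\,\E\Bigl(\int_0^T|\dot A^k|\,dt\Bigr)^2\leq C.$$
The resulting bound on $\E N_k$ depends only on the law of $X^k$. By Fatou's lemma, $\liminf N_k<\infty$ almost surely.

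At such a sample point choose a subsequence along which $N_k$ is constant and all $\tau_j$ converge. On $(\tau_j,\tau_{j+1})$ we have $P^k<q'$ for even $j$ and $P^k>q$ for odd $j$. On the limit intervals with even $j$ we get $P\leq q'$ a.e. Every interior point of a limit interval with odd $j$ has the required neighborhood.
\end{proof}

\begin{Lm}\label{lm_affine}
Fix a sample point at which $X^k\to X$ uniformly. Let $|q|\leq R$, $t_0\in(0,T)$ and $\max\partial_xV(t_0,X_{t_0})<q$. Suppose that, along a subsequence, $P^k>q$ on a fixed neighborhood of $t_0$. Then, for a.e.\ $t$ near $t_0$,
\begin{equation}\label{affine}
\dot Z_t=q\dot X_t-H(t,X_t,\mu[t],q).
\end{equation}
\end{Lm}
\begin{proof}
Choose $\gamma>0$ and a compact rectangle $J\times[x_1,x_2]$ around $(t_0,X_{t_0})$ on which $\partial V/\partial x\leq q-\gamma$ wherever this derivative exists. Shrink $J$ so that $x_1<X_t<x_2$ and $P^k_t>q$ for $t\in J$. Let $\delta_k\to0$ be the maximum of $|V_k-V|$ on the rectangle, and put $W_k(t,y)=V_k(t,y)-qy$. On the rectangle,
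\begin{equation}\label{mono}
W_k(t,y')\leq W_k(t,y)-\gamma(y'-y)+2\delta_k\quad\mbox{for }y\leq y'.
\end{equation}

For large $k$ consider the continuous function
$$\alpha_k(t)=\max\{W_k(t,y):X^k_t\leq y\leq x_2\},\qquad t\in J.$$
By (\ref{mono}), $0\leq\alpha_k(t)-W_k(t,X^k_t)\leq2\delta_k$. Hence $\alpha_k\to Z-qX$ uniformly on $J$.

Let $y$ be a maximum point. By (\ref{mono}), $y\leq X^k_t+2\delta_k/\gamma<x_2$. Also $y>X^k_t$, because the derivative of $W_k(t,\cdot)$ at $X^k_t$ is $P^k_t-q>0$. Thus the maximum is interior, so $\nabla V_k(t,y)=q$ and $\Delta V_k(t,y)\leq0$. From (\ref{vHJ}) we obtain
$$\frac{\partial W_k}{\partial t}(t,y)\geq-H_k(t,y,\mu_k[t],q)\geq-H(t,X_t,\mu[t],q)-\varepsilon_k,$$
where $\varepsilon_k\to0$ does not depend on $t\in J$.

Since $X^k$ is continuous, $\alpha_k(s)\geq W_k(s,y)$ for $s$ near $t$, with equality at $s=t$. So the same lower bound holds for the lower right Dini derivative of $\alpha_k$ at every interior point of $J$. Integrating and letting $k\to\infty$, we get
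$$(Z-qX)\big|_{t'}^{t''}\geq-\int_{t'}^{t''}H(t,X_t,\mu[t],q)\,dt\qquad\mbox{for }t'<t''\mbox{ in }J.$$

Now use $\min\{W_k(t,y):x_1\leq y\leq X^k_t\}$ instead of $\alpha_k$. For the same reasons the minimum is interior and is attained within $2\delta_k/\gamma$ of $X^k_t$. There $\Delta V_k\geq0$, and we obtain the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_one}]
We verify (\ref{fil}). The set $\partial_xV(t,X_t)$ is an interval $[\underline q_t,\overline q_t]\subset[-R,R]$. If it contains $P_t$, then (\ref{fil}) follows from (\ref{char}).

Apply Lemmas~\ref{lm_cross} and~\ref{lm_affine} to all rational pairs $q<q'$. The neighborhoods they provide have countable subcovers. Hence, almost surely and for a.e.\ $t$, equality (\ref{affine}) holds for all rational $q\in(\overline q_t,P_t)$. If $P_t>\overline q_t$, it follows that $H(t,X_t,\mu[t],\cdot)$ is affine on $[\overline q_t,P_t]$ with the slope $\dot X_t$. Therefore
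$$\dot X_t\in\partial_pH(t,X_t,\mu[t],\overline q_t)\subset F(t,X_t).$$
The case $P_t<\underline q_t$ reduces to this one by the reflection $x\mapsto-x$.
\end{proof}

\section{Nonexistence of Filippov Solution in Higher Dimensions}\label{sec_no}
\begin{Th}\label{th_no}
Let $n\geq2$ and $\sigma=0$. There exist $T>0$ and a Hamiltonian $H$ satisfying (A1)--(A3) with the following properties.
\begin{enumerate}
\item $H$ is a $C^\infty$ function of $t,x,p$ and of the integrals of two bounded smooth functions with respect to $m$.
\item For every $m_0$ concentrated on the cube $(-1/16,1/16)^n$, system (\ref{HJ}), (\ref{KE}) has no Filippov solution.
\end{enumerate}
\end{Th}

The mechanism is as follows. The function $|x+\theta|-|x-\theta|$ is linear near $x=0$ with the slope $2\,\mathrm{sgn}\,\theta$, where $\mathrm{sgn}\,0=0$. We make it appear as the value function and gather all players at $x=0$. The slope then drives their second coordinate, which in turn determines $\theta$.

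It suffices to take $n=2$, since further coordinates may be left out of $H$. In this section the state is $(x,y)$ and $p=(p_1,p_2)$.

Fix $\kappa\in C^\infty(\R)$ that is positive on $(0,1)$, vanishes elsewhere and has integral one. A \emph{period with Hamiltonian} $h$ is an interval $[j,j+1]$ on which $H=\kappa(t-j)h$. Put $\ell(v)=\sqrt{1-v^2}$, so that $\sqrt{1+a^2}=\max_{|v|\leq1}[av+\ell(v)]$. If $h=h(x,y)$, then $V(j,\cdot)=V(j+1,\cdot)+h$. If $h=\pm\sqrt{1+r^2p_2^2}$, then the Hopf--Lax formula gives
\begin{equation}\label{HL}
V(j,x,y)=\pm\max_{|v|\leq1}\,[\pm V(j+1,x,y+rv)+\ell(v)].
\end{equation}

Choose $\tilde\ell\in C_c^\infty(\R)$ with $\tilde\ell\geq\ell$ on $[-1,1]$ and $\tilde\ell=\ell$ on $[-1/2,1/2]$. Let $r>0$ and $s=s(x,m)$. The \emph{block} $\mathcal B^+(r,s)$ consists of four consecutive periods with the Hamiltonians
$$\tilde\ell(y/r),\qquad-\sqrt{1+r^2p_2^2},\qquad\sqrt{1+r^2p_2^2},\qquad-\tilde\ell(y/r)-s\cos(4\pi y/r).$$
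The block $\mathcal B^-(r,s)$ is obtained by changing all four signs. Along a solution of (\ref{fil}), a block leaves $x$ unchanged and changes $y$ by at most $2r$.

\begin{Lm}\label{lm_block}
Suppose that $s(x,\mu[t])=s(x)$ does not depend on $t$ during the block $\mathcal B^\pm(r,s)$. If $V=\phi(x)$ for $|y|\leq r$ at the end of the block, then $V=\phi(x)\pm|s(x)|$ for $|y|\leq r/4$ at its beginning.
\end{Lm}
\begin{proof}
By symmetry and scaling it suffices to consider $\mathcal B^+(1,s)$. Fix $x$ and subtract the constant $\phi(x)$. At the beginning of the fourth period, $V$ is equal on $[-1,1]$ to $w(y)=-\tilde\ell(y)-s\cos4\pi y$. We have $w+\ell\leq|s|$ on $[-1,1]$. Equality holds at $\pm a$, where $a=1/4$ if $s\geq0$ and $a=1/2$ if $s<0$.

Let $w_3$ and $w_2$ denote $V$ at the beginning of the third and of the second period. By (\ref{HL}), $w_3(0)=|s|$ and
$$w_2(y)=\min_{|z-y|\leq1}[w_3(z)-\ell(y-z)].$$
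Let $|y|\leq1/4$. Taking $z=0$, we get $w_2(y)\leq|s|-\ell(y)$.

If $z\geq0$ and $|z-y|\leq1$, then $a-z$ and $y$ lie in the interval $[y-z,a]\subset[-1,1]$. Their sum equals the sum of its endpoints. By (\ref{HL}) and the concavity of $\ell$,
$$w_3(z)\geq w(a)+\ell(a-z)=|s|-\ell(a)+\ell(a-z)\geq|s|-\ell(y)+\ell(y-z).$$
For $z\leq0$ the same bound follows with $-a$ in place of $a$. Hence $w_2(y)=|s|-\ell(y)$. The first period adds $\ell(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_no}]
Choose a smooth function $\lambda$ such that $\lambda(a)=a$ for $|a|\leq4$, $0\leq\lambda'\leq1$ and $|\lambda|\leq5$. Put $\bar x(m)=\int\lambda(x)\,dm$ and $\bar y(m)=\int\lambda(y)\,dm$. Let $T=15$, and fill $[0,T]$ with the following six stages in this order:
\begin{itemize}
\item[I.] a period with $h=\sqrt{1+p_1^2}$;
\item[II.] the block $\mathcal B^-(1/4,\,3\lambda(x))$;
\item[III.] a period with $h=\lambda(p_1)\lambda(p_2)$;
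\item[IV.] a period with $h=\bar y(m)\,p_1$;
\item[V.] the block $\mathcal B^-(64,\,\lambda(x-1))$;
\item[VI.] the block $\mathcal B^+(256,\,\lambda(x-2\bar x(m)+1))$.
\end{itemize}
This Hamiltonian has the stated smoothness, and its first derivatives in $(x,y,p)$ are bounded. Thus (A1)--(A3) hold.

Suppose that $(V,\mu)$ is a Filippov solution. It is represented by a random path $(x(t),y(t))$ satisfying (\ref{fil}). The coordinate $y$ is constant during stage IV, and $x$ is constant during stages V and VI. Denote by $\eta$ the constant value of $\bar y(\mu[t])$ in stage IV. Denote by $\xi$ the constant value of $\bar x(\mu[t])$ in stages V and VI.

We first compute $V$ backward in time. By Lemma~\ref{lm_block}, at the beginning of stage V we have $V=|\lambda(x-2\xi+1)|-|\lambda(x-1)|$ for $|y|\leq16$. Stage IV is a translation by $\eta$ in $x$. So at its beginning, for $|y|\leq16$, the function $V$ equals
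$$\psi(x)=|\lambda(x+\eta-2\xi+1)|-|\lambda(x+\eta-1)|.$$
This function is $2$-Lipschitz.

In stage III we have $|h|\leq5|p_2|$. Compare $V$ with the solutions for the Hamiltonians $\pm5|p_2|$. These are the maximum and the minimum of the terminal values over an interval in $y$ of radius at most $5$. It follows that $V=\psi(x)$ for $|y|\leq11$ throughout stage III.

By Lemma~\ref{lm_block}, at the beginning of stage II we have $V=\phi(x):=\psi(x)-3|\lambda(x)|$ for $|y|\leq1/16$. Note that $\phi(x)\leq\phi(0)-|x|$ for $|x|\leq4$. In stage I put $\tau(t)=\int_t^1\kappa$. For $|y|\leq1/16$,
$$V(t,x,y)=\max_{|x'-x|\leq\tau}\left[\phi(x')+\sqrt{\tau^2-(x'-x)^2}\right].$$
If $|x|<\tau/\sqrt2$, the square root is a concave function of $x'$ whose slope at $x'=0$ lies in $(-1,1)$. So the maximum is attained at $x'=0$, and $V=\phi(0)+\sqrt{\tau^2-x^2}$ in this region.

Now we follow the path forward in time. In stage I the coordinate $y$ is constant. In the region just described, inclusion (\ref{fil}) reads $\dot x=-\kappa x/\tau$. Hence $x(t)=x(0)\tau(t)$, and $x=0$ at the end of the stage. After stage II we still have $x=0$, and $|y|<9/16$.

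In stage III, $|\dot y|\leq5\kappa$, so the path stays in the strip $|y|<11$. There the generalized gradient of $V$ is $\partial\psi(x)\times\{0\}$, and $\nabla_ph(p_1,0)=(0,p_1)$ for $|p_1|\leq2$. Thus $x$ remains zero, and $y$ changes by an element of $\partial\psi(0)\subset[-2,2]$. In particular $|y|<3$ after stage III. So $\eta$ is the mean of $y$ at that time, and $|\eta|<3$. Stage IV moves every player to $x=\eta$. Therefore $\xi=\eta$.

Put $\theta=1-\eta$. Then $|\theta|<4$ and $\psi(x)=|\lambda(x+\theta)|-|\lambda(x-\theta)|$. Hence $\psi(x)=2x\,\mathrm{sgn}\,\theta$ near $x=0$, also when $\theta=0$. Every player is thus displaced by exactly $2\,\mathrm{sgn}\,\theta$ in stage III, and
$$|\eta-2\,\mathrm{sgn}\,\theta|\leq9/16.$$
If $\theta>0$, this gives $\eta>1$, that is, $\theta<0$. If $\theta\leq0$, it gives $\eta<1$, that is, $\theta>0$. We have reached a contradiction.
\end{proof}

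By Theorem~\ref{th_exist} this system does have a strong minimax solution. For it, $P_t$ lies outside $\partial_xV(t,X_t)$ on a set of positive measure. So for $n\geq2$ the adjoint variable in Definition~\ref{def_strong} cannot in general be replaced by a generalized gradient of the value function.

\end{document}
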